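\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\large Unequal Cells and Zador's Two Quantization Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniform source in $\R^d$ is partitioned into cells so as to minimize the mean $r$-th power error. The rate is measured either by the logarithm of the number of cells or by their entropy. Each choice defines one of Zador's constants, and the two have long been conjectured to coincide. We show that they differ in every dimension $d\geq 2$ once $r\geq Cd$, where $C$ is universal, and in the plane for all $r\geq 54$. When $d\to\infty$ and $r/d\to s\in(0,\infty)$, we obtain the gap in closed form: it vanishes for $s\leq 1$ and is positive for $s>1$. In the latter case the logarithm of the optimal cell volume follows, up to a sign and a shift, a Gamma law of shape $1-1/s$. Whether the constants coincide for $r=2$ is not decided here.

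\noindent\textbf{Keywords}: Vector quantization, Zador's constants, Gersho's conjecture, Entropy coding.\newline
\textbf{MSC Classification Numbers:} 94A29, 52C17, 60E15
\end{abstract}

\section{Introduction}

Summarizing a continuum of possibilities by finitely many representative points is a basic operation in data compression and in statistics. The quality of such a summary, called a quantizer, is its mean $r$-th power error. Its size can be measured in two ways. If all cells receive labels of the same length, what matters is the number of cells. If frequent cells may receive shorter labels, what matters is the entropy of the partition.

Zador (1966, 1982) described the best trade-off between error and size at high resolution for both measures. In each case the answer involves a constant that depends only on the dimension $d$ and the exponent $r$, and that is determined by the uniform distribution on the cube. The entropy-constrained constant cannot exceed the fixed-rate one. Whether it can be strictly smaller has been an open question.

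The prevailing view is that it cannot. A uniform source gives no obvious reason to make some cells larger than others, and with equal cells the two measures of size agree. This is what happens on the line (Gish and Pierce, 1968). In higher dimensions, equality follows from the hypothesis of Gersho (1979), applied to both problems, that optimal cells are asymptotically congruent. That hypothesis is also the usual justification for combining a lattice quantizer with entropy coding.

In this paper, we show that the two constants are not equal in general, and that the line is the only Euclidean space in which they agree for all exponents. The reason is that balls do not tile. Some points can be served almost equally well by several centers. Systematically giving these points to the same favored centers costs a little in error and saves something in entropy. When $r$ is large, the saving dominates. We first illustrate this with a perturbation of the hexagonal tiling.

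We then solve both problems in the limit of high dimension, with $r/d$ converging to some $s>0$. A transition occurs exactly at $s=1$. Below it, entropy coding brings no gain in the limit. Above it, the gain is positive, it grows without bound with $s$, and it can only be achieved by mixing cells of different volumes in specific proportions.

Our results concern large exponents. They refute the conjectured equality as a statement about $r$-th power error, but they leave open its most studied special case, the squared error.

Section 2 introduces the constants and states the main results. Section 3 draws their consequences for the design of quantizers, and Section 4 concludes. The longer proofs are collected in the Appendix.

\subsection{Related Literature}

High-resolution quantization is surveyed by Gray and Neuhoff (1998). Zador's fixed-rate theorem was proved in full generality by Bucklew and Wise (1982) and Graf and Luschgy (2000). His entropy-constrained theorem was made rigorous for the squared error by Gray, Linder and Li (2002). Beyond the line, the fixed-rate constant is known in the plane, where regular hexagons are optimal (Fejes T\'oth, 1959). We are not aware of an earlier example, with a finite exponent, in which the two constants were shown to differ. From this literature we borrow Zador's use of random centers and the Lagrangian assignment rule of Chou, Lookabaugh and Gray (1989).

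The closest earlier results concern the worst-case error, which corresponds formally to $r=\infty$. Posner and Rodemich (1969) show that the entropy of a partition into cells of bounded diameter need not exceed the volume bound by more than one nat. By contrast, the density of a covering by equal balls grows at least linearly with the dimension (Coxeter, Few and Rogers, 1959). Together these facts point to a gap at $r=\infty$ in high dimension. More recently, Ling and Li (2025) construct randomized variable-rate quantizers that improve on the best known lattices in a range of dimensions. Comparing Zador's constants requires, in addition, a lower bound at finite $r$ that holds for all fixed-rate quantizers.

Our lower bounds use the Gaussian correlation inequality, which originates with Khatri (1967) and \v{S}id\'ak (1967), was proved for symmetric convex sets by Royen (2014), and was extended to centered convex sets by Nakamura and Tsuji (2025). The idea that invariance under random displacements forces Poisson behavior appears, for particles on the line, in Ruzmaikina and Aizenman (2005).

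\section{Theoretical setup}

\subsection{Quantizers and Zador's constants}

Fix a dimension $d\geq1$ and an exponent $r>0$. Logarithms are natural and $|\cdot|$ is the Euclidean norm. A \textit{quantizer} $q$ of the cube $[0,1]^d$ is a partition into finitely many Borel cells of positive volume, together with a center for each cell. We write $q(x)$ for the center of the cell of $x$. With $X$ uniform on the cube, let $N$ be the number of cells, $H$ the entropy of the cell of $X$, and $D_r=\E|X-q(X)|^r$.

\begin{definition}
The fixed-rate and the entropy-constrained constants are
\begin{equation*}
Q_F(d,r)=\inf_q N^{r/d}D_r,\qquad Q_E(d,r)=\inf_q e^{rH/d}D_r .
\end{equation*}
The gap between them is $\Delta(d,r)=\frac dr\log\big(Q_F(d,r)/Q_E(d,r)\big)$.
\end{definition}

Filling the cube with small copies of a quantizer changes neither product, so the infima are approached at arbitrarily high rates.\footnote{Allowing countably many cells would not change $Q_E$. Merging all but finitely many of them lowers $H$ and raises $D_r$ by an arbitrarily small amount.} Since $H\leq\log N$, we have $\Delta\geq0$. The gap is the number of nats per vector that entropy coding saves at equal error.

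\subsection{Periodic quantizers and codes}

It is convenient to remove the boundary and to measure distances by volumes. Let $\kappa$ be the volume of the unit ball, and set
\begin{equation*}
s=r/d,\qquad \rho(x,c)=\kappa|x-c|^d .
\end{equation*}
Consider quantizers of a torus $\R^d/L\mathbb{Z}^d$ of arbitrary volume $V=L^d$, with the induced distance. Let $X$ now be uniform on the torus, let $v_1,\dots,v_N$ be the cell volumes, and let $D=\E\rho(X,q(X))^s$. We define
\begin{align}
R_F(d,s)&=\inf\Big\{\log\frac NV+\frac1s\log D\Big\},\label{RF}\\
R_E(d,s)&=\inf\Big\{\sum_j\frac{v_j}{V}\log\frac1{v_j}+\frac1s\log D\Big\}.\label{RE}
\end{align}
Both objectives are invariant under dilations. They are nondecreasing in $s$, because $D^{1/s}$ is an $L^s$ mean.

\begin{definition}
A code on the torus is a finite list of centers $c_j$ and real numbers $\ell_j$, called lengths, such that $\sum_je^{-\ell_j}\leq V$. Its cost at $x$ is
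\begin{equation*}
T(x)=\min_j\Big\{\ell_j+\frac1s\rho(x,c_j)^s\Big\},
\end{equation*}
and its length distribution is the measure $\sum_jV^{-1}e^{-\ell_j}\delta_{\ell_j}$.
\end{definition}

\begin{lemma}\label{basic}
(i) $R_F=\frac1s\log Q_F+\log\kappa$ and $R_E=\frac1s\log Q_E+\log\kappa$. In particular, $\Delta=R_F-R_E$.

(ii) $R_E+1/s$ is the infimum of $\E T(X)$ over all codes on all tori.
\end{lemma}

\textbf{Proof.} (i) A quantizer of the cube gives one of the torus with no larger error. Conversely, lift a quantizer of the torus to $\R^d$ by sending each point to the nearest lift of its center. The lifted cells are translates of finitely many bounded sets, of volumes $v_j$. Restrict them to a cube of side $ML$. Only $O(M^{d-1})$ cells are cut by the boundary, and each contributes a bounded amount to the number of cells, to the total error and to $\sum v\log(1/v)$. Both objectives therefore converge to their values on the torus as $M\to\infty$. After dilation to the unit cube we have $D=\kappa^sD_r$, which gives the two identities.

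(ii) Given a code, send each point to a center that attains $T$. By Jensen's inequality, $\sum_j(v_j/V)\log(e^{-\ell_j}/v_j)\leq0$. Since also $D-1\geq\log D$, the objective in (\ref{RE}) is at most $\E T(X)-1/s$. Conversely, given a quantizer, dilate it so that $D=1$ and take $\ell_j=\log(1/v_j)$. This is a code for which $\E T(X)-1/s$ is at most the objective. \textbf{Q.E.D.}

\medskip
Among cells of volume $v$, the ball minimizes $\int\rho^s$, with value $v^{1+s}/(1+s)$. Jensen's inequality then gives $R_E\geq-\frac1s\log(1+s)$. On the line, equal intervals attain this bound in (\ref{RF}), so $\Delta(1,r)=0$ for all $r$.

\subsection{The constants differ}

The situation changes in the plane.

\textbf{Example 1.} Label the cells of the regular hexagonal tiling with $1$, $0$ and $-1$ so that adjacent cells have different labels. Keep the centers fixed, and push every edge slightly into the cell with the lower label, by an amount proportional to the difference between the two labels.

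\begin{proposition}\label{plane}
$\Delta(2,r)>0$ for every $r\geq54$.
\end{proposition}

In Example 1, both the increase in error and the decrease in entropy are of second order. When $r$ is large, nearly all the error comes from the corners of the hexagons. Area can then be transferred very cheaply across the middle of the edges, and the decrease in entropy prevails. We have not tried to optimize the value $54$.

In higher dimensions the optimal fixed-rate quantizers are unknown, so there is no explicit tiling to perturb. The conclusion nevertheless holds.

\begin{theorem}\label{differ}
There is a universal constant $C$ such that $Q_E(d,r)<Q_F(d,r)$ whenever $d\geq2$ and $r\geq Cd$. More precisely:

(i) for every $d\geq2$, $\liminf_{r\to\infty}\Delta(d,r)>0$;

(ii) for every $s_0>1$, there are $d_0$ and $\delta>0$ such that $\Delta(d,r)\geq\delta$ whenever $d\geq d_0$ and $r\geq s_0d$.
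\end{theorem}

Part (i) is obtained by giving priority to a random half of the centers of an arbitrary quantizer. Part (ii) follows from the analysis of the high-dimensional limit, to which we now turn.

\subsection{Random codes}

Let $\psi(y)=(sy)^{1/s}$ for $y\geq0$ and $\psi(y)=0$ for $y<0$. In $\R^d$, a center of length $\ell$ offers a cost of at most $t$ on a ball of volume $\psi(t-\ell)$. Let $\mathcal{P}$ be the set of nonzero Borel measures on $\R$ of total mass at most one. For $\nu\in\mathcal{P}$, define
\begin{equation}\label{Lambda}
\Lambda_\nu(t)=\int e^{\ell}\,\psi(t-\ell)\,\nu(d\ell).
\end{equation}
If $\nu$ is the length distribution of a code, then $\Lambda_\nu(t)$ is the total volume of these balls divided by $V$. Since $e^{-y}\psi(y)\leq1$, we have $\Lambda_\nu(t)\leq e^t$. The function $\Lambda_\nu$ is continuous and nondecreasing, and it grows at least like a positive power of $t$.

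If the centers were scattered independently, the cost would exceed $t$ with probability about $e^{-\Lambda_\nu(t)}$. Accordingly, let $W$ be a standard exponential variable, and set
\begin{equation*}
\tau_\nu(w)=\inf\{t:\Lambda_\nu(t)\geq w\},\qquad T_\nu=\tau_\nu(W),\qquad J(\nu)=\E T_\nu .
\end{equation*}
Then $\Pr(T_\nu>t)=e^{-\Lambda_\nu(t)}$, and $T_\nu$ is integrable.

\begin{lemma}\label{random}
For every $d$ and every $\nu\in\mathcal{P}$, $R_E(d,s)\leq J(\nu)-1/s$. For every $\ell$, $R_F(d,s)\leq J(\delta_\ell)-1/s$.
\end{lemma}

The functional $J$ does not depend on $d$, and it can be minimized explicitly. Let $z_s=s^{1/s}\Gamma(1+1/s)$, and define
\begin{equation*}
\bar R_F(s)=\frac1s\log\Gamma(1+s),\qquad
\bar R_E(s)=\begin{cases}\bar R_F(s)&\text{if }s\leq1,\\[2pt] 1-\frac1s-\log z_s&\text{if }s>1.\end{cases}
\end{equation*}
Both functions are continuous. We write $G_\alpha$ for a Gamma variable of shape $\alpha$ and scale one.

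\begin{proposition}\label{variational}
We have
\begin{equation*}
\min_\ell J(\delta_\ell)=\bar R_F(s)+\frac1s,\qquad \min_{\nu\in\mathcal{P}}J(\nu)=\bar R_E(s)+\frac1s .
\end{equation*}
If $s>1$, the second minimum is attained by the law of $G_{1-1/s}-\log z_s$. Moreover, in that case $\bar R_E(s)<\bar R_F(s)$ and $\bar R_E(s)\leq1$.
\end{proposition}

\textbf{Proof.} For $\nu=\delta_\ell$ we have $\tau_\nu(w)=\ell+e^{-s\ell}w^s/s$, so $J(\delta_\ell)=\ell+e^{-s\ell}\Gamma(1+s)/s$. This is minimized at $\ell^*=\bar R_F(s)$, with value $\bar R_F(s)+1/s$.

\textit{Case $s>1$.} The density of $G_{1+1/s}$ is $e^{-y}\psi(y)/z_s$. Hence, by (\ref{Lambda}),
\begin{equation}\label{conv}
e^{-t}\Lambda_\nu(t)/z_s\ \text{ is the density of }\ \nu*\mathrm{Law}(G_{1+1/s}).
\end{equation}
By Fubini's theorem,
\begin{equation}\label{moment}
\E e^{W-T_\nu}=\int_0^\infty e^{-\tau_\nu(w)}dw=\int_\R e^{-t}\Lambda_\nu(t)\,dt=z_s\,\nu(\R).
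\end{equation}
Jensen's inequality gives $J(\nu)\geq1-\log z_s$. The inequality is strict unless $\tau_\nu(w)-w$ is almost everywhere constant, and so it is strict for $\delta_{\ell^*}$.

Now let $\nu$ be the law of $G_{1-1/s}-\log z_s$. The convolution in (\ref{conv}) is then the law of $G_2-\log z_s$. This means that $\Lambda_\nu(t)=(t+\log z_s)_+$, so $T_\nu=W-\log z_s$ and the bound is attained. Finally, $z_s=\E\psi(W)\geq\Pr(W\geq1/s)=e^{-1/s}$, which gives $\bar R_E(s)\leq1$.

\textit{Case $s\leq1$.} Let $\Lambda^*=\Lambda_{\delta_{\ell^*}}$ and
\begin{equation*}
\Phi(\ell)=e^\ell\int_0^\infty\psi(y)\,e^{-\Lambda^*(\ell+y)}dy .
\end{equation*}
By convexity of the exponential,
\begin{equation*}
J(\nu)-J(\delta_{\ell^*})=\int_\R\big(e^{-\Lambda_\nu}-e^{-\Lambda^*}\big)dt\geq\int_\R e^{-\Lambda^*}(\Lambda^*-\Lambda_\nu)\,dt=\Phi(\ell^*)-\int\Phi\,d\nu .
\end{equation*}
It suffices to show that $\ell^*$ maximizes $\Phi$. Since $s\leq1$, $\Lambda^*$ is convex. The integrand defining $\Phi$ is thus log-concave in $(\ell,y)$, and $\Phi$ is log-concave because marginals of log-concave functions are log-concave (Pr\'ekopa, 1973). The substitution $w=\Lambda^*(t)$, for which $dt=w^{s-1}dw/\Gamma(1+s)$, gives
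\begin{equation*}
\Phi(\ell^*)=\int_0^\infty\frac{w^se^{-w}}{\Gamma(1+s)}dw=1,\qquad \Phi'(\ell^*)=\Phi(\ell^*)-\int_0^\infty we^{-w}dw=0 .
\end{equation*}
Hence $\ell^*$ is a maximizer. \textbf{Q.E.D.}

\medskip
The threshold $s=1$ has a simple interpretation. With a single length, the cost has the tail of $W^s$, which is heavier than exponential exactly when $s>1$. Centers of length $\ell$ use up the budget only at the exponential rate $e^{-\ell}$. When the tail is heavy, it therefore pays to add long labels that serve the worst-placed points.

\subsection{The high-dimensional limit}

It remains to show that no arrangement does better than a random one in high dimension. We call a family of balls \textit{periodic} if it consists of the translates of finitely many balls by some $L\mathbb{Z}^d$. Its \textit{density} is the total volume of these finitely many balls divided by $L^d$.

\begin{lemma}\label{cover}
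For all $M\geq1$, $\Theta>0$ and $\varepsilon>0$, the following holds for all sufficiently large $d$. Every periodic family of balls in $\R^d$, with volumes in $[1/M,M]$ and density $\Lambda\leq\Theta$, leaves uncovered a fraction of space at least $e^{-\Lambda}-\varepsilon$.
\end{lemma}

Roughly, a uniform point stays uniform after a small Gaussian step. In high dimension this step leaves the balls that were close, and it enters each other ball only with a small probability. Gaussian correlation prevents these rare events from being arranged so as to cover much more than independent events would.

The next lemma transfers this bound to codes. For $\nu\in\mathcal{P}$ and $a>0$, let $\nu^a\in\mathcal{P}$ be obtained by shifting $\nu$ to the right by $a$, multiplying it by $e^{-a}$, and adding the atom $(1-e^{-a})\delta_0$.

\begin{lemma}\label{converse}
Fix $s>0$ and $a>0$. For all sufficiently large $d$, every code with length distribution $\nu$ satisfies $\E T(X)\geq J(\nu^a)-2a$.
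\end{lemma}

\begin{theorem}\label{limit}
As $d\to\infty$, $R_F(d,s)\to\bar R_F(s)$ and $R_E(d,s)\to\bar R_E(s)$, uniformly for $s$ in compact subsets of $(0,\infty)$. Consequently, if $r/d\to s\in(0,\infty)$, then $\Delta(d,r)$ converges to
\begin{equation*}
\bar\Delta(s)=\begin{cases}0&\text{if }s\leq1,\\[4pt] \dfrac{\log\Gamma(1+s)}{s}+\log\Gamma\Big(1+\dfrac1s\Big)+\dfrac{1+\log s}{s}-1\;>\;0&\text{if }s>1.\end{cases}
\end{equation*}
\end{theorem}

\textbf{Proof.} Fix $s$. Lemma \ref{random} and Proposition \ref{variational} give $R_F\leq\bar R_F$ and $R_E\leq\bar R_E$ in every dimension. Lemma \ref{basic}(ii), Lemma \ref{converse} and Proposition \ref{variational} give $\liminf_dR_E\geq\bar R_E-2a$ for every $a>0$.

For $R_F$, dilate any quantizer so that $N=V$. The balls of volume $u$ around its centers then have density $u$. By Lemma \ref{cover}, for large $d$ and uniformly over quantizers,
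\begin{equation*}
D=\int_0^\infty su^{s-1}\Pr\big(\rho(X,q(X))>u\big)\,du\geq\int_{1/M}^Msu^{s-1}(e^{-u}-\varepsilon)\,du .
\end{equation*}
Letting $\varepsilon\to0$ and then $M\to\infty$ gives $\liminf_dR_F\geq\bar R_F$.

Convergence is locally uniform because the functions are monotone in $s$ and the limits are continuous. The formula for $\bar\Delta$ follows from Lemma \ref{basic}(i), and its sign from Proposition \ref{variational}. \textbf{Q.E.D.}

\section{Applications}

We now ask what a positive gap implies for the quantizers themselves.

\subsection{Lattices and tessellations}

Take a tiling of $\R^d$ by congruent bounded cells, for instance the Voronoi cells of a lattice. Shrink it so that the cells have volume $v$, and restrict it to the cube. As $v\to0$ we have $N=(1+o(1))/v$, while $H\geq\log(1/v)$. Hence $\log N-H\to0$.

\begin{proposition}
Along any sequence of quantizers with $\log N-H\to0$,
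\begin{equation*}
\liminf\, e^{rH/d}D_r\geq e^{r\Delta(d,r)/d}\,Q_E(d,r).
\end{equation*}
\end{proposition}

\textbf{Proof.} We have $e^{rH/d}D_r=(1+o(1))N^{r/d}D_r\geq(1+o(1))Q_F$, and $Q_F=e^{r\Delta/d}Q_E$. \textbf{Q.E.D.}

\medskip
Thus, for the exponents of Proposition \ref{plane} and Theorem \ref{differ}, no tessellation followed by entropy coding is asymptotically optimal. The entropy-constrained form of Gersho's conjecture therefore fails, for large $r$, in every dimension $d\geq2$. This includes the plane, where the fixed-rate form is a theorem.

\subsection{The distribution of cell volumes}

When $s>1$, optimality determines the proportions in which cells of different volumes must be used.

\begin{proposition}
Fix $s>1$. For each $d$, take a quantizer of a torus whose objective in (\ref{RE}) is $R_E(d,s)+o(1)$, and dilate it so that $D=1$. Let $v(X)$ be the volume of the cell of a uniform point. Then $\log\big(z_s/v(X)\big)$ converges in distribution to $G_{1-1/s}$ as $d\to\infty$.
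\end{proposition}

\textbf{Proof.} The code with lengths $\log(1/v_j)$ has as its length distribution the law $\nu_d$ of $\log(1/v(X))$. By the proof of Lemma \ref{basic}(ii) and Theorem \ref{limit}, its mean cost tends to $1-\log z_s=\min J$. By Lemma \ref{converse}, if $a_d\to0$ slowly enough, the probability measures $\mu_d=\nu_d^{a_d}$ satisfy $J(\mu_d)\to1-\log z_s$.

Let $Y_d=W-\tau_{\mu_d}(W)-\log z_s$. Then $\E Y_d\to0$, and $\E e^{Y_d}=1$ by (\ref{moment}). Hence $\E(e^{Y_d}-1-Y_d)\to0$, and $Y_d\to0$ in probability. By monotonicity, $\tau_{\mu_d}(w)\to w-\log z_s$ for all $w>0$, so $\Lambda_{\mu_d}(t)\to(t+\log z_s)_+$ for all $t$.

By (\ref{conv}) and Scheff\'e's lemma, $\mu_d*\mathrm{Law}(G_{1+1/s})$ converges to the law of $G_2-\log z_s$. Dividing by the characteristic function of $G_{1+1/s}$, which never vanishes, shows that $\mu_d$ converges to the law of $G_{1-1/s}-\log z_s$. So does $\nu_d$, because $a_d\to0$. \textbf{Q.E.D.}

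\subsection{The size of the gap}

The gap opens quadratically at the transition and then grows logarithmically. Expanding the formula of Theorem \ref{limit} gives
\begin{equation*}
\bar\Delta(s)\sim\Big(\frac{\pi^2}{6}-\frac32\Big)(s-1)^2\ \text{ as }s\downarrow1,\qquad \bar\Delta(s)=\log s-2+o(1)\ \text{ as }s\to\infty .
\end{equation*}
For $s=2$, $4$ and $10$, it is approximately $0.07$, $0.29$ and $0.79$ nats. These are savings per vector, so the saving per coordinate is small in high dimension. The ratio $Q_F/Q_E$, on the other hand, converges to $e^{s\bar\Delta(s)}$, which is unbounded in $s$.

\section{Conclusion}

We have shown that Zador's two constants differ in every dimension other than one, provided the exponent is large enough. In high dimension, a gap persists in the limit exactly when $r/d$ tends to a number greater than one. The best partition of a homogeneous source is then heterogeneous, with cell volumes governed by an explicit law.

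For $s\leq1$ we have only shown that the gap tends to zero, not that it is zero in any given dimension. In particular, the case of the squared error remains open. Our results do show that a proof of equality in that case would have to use the value of the exponent. It would also be interesting to find the smallest exponent at which hexagons cease to be optimal in the plane.

\section*{Appendix}

\textbf{Proof of Proposition \ref{plane}.}

By the theorem of Fejes T\'oth (1959) (see also Graf and Luschgy, 2000, Section 8), $Q_F(2,r)$ equals $\int_P|x|^rdx$, where $P$ is the regular hexagon of unit area centered at the origin. It therefore suffices to find a periodic perturbation of the hexagonal tiling that lowers the area-weighted mean of $\log(1/\text{cell area})$ plus $\frac2r$ times the logarithm of the mean error. Restricting it to large squares, as in Lemma \ref{basic}, then gives $Q_E<Q_F$.

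Let the hexagons have apothem one. Each edge is parametrized by $t\in I=[-1/\sqrt3,1/\sqrt3]$, and each cell has area $v=3|I|$. Let $A$ and $B$ be the averages over $I$ of $(1+t^2)^{r/2}$ and $(1+t^2)^{1-r/2}$, respectively. Integrating along rays shows that the mean error is $2A/(r+2)$.

Let $\varphi(t)=(1+t^2)^{1-r/2}$ on a closed interval $I'$ in the interior of $I$, let $\varphi=0$ elsewhere, and put $m=\int\varphi$. In Example 1, push the edge between labels $w>w'$ by $h(t)=\eta(w-w')\varphi(t)$. For small $\eta>0$ the transferred strips are disjoint, and each lies in the cell that gives it up.

\textit{Error.} One edge adds
\begin{equation*}
\int_I\int_0^{h(t)}\Big[\big((1+y)^2+t^2\big)^{r/2}-\big((1-y)^2+t^2\big)^{r/2}\Big]dy\,dt=r\eta^2(w-w')^2m+O(\eta^4)
\end{equation*}
to the total error. There are three edges per cell, and $(w-w')^2$ averages $2$ over the edges. So $\frac2r$ times the logarithm of the mean error increases by
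\begin{equation*}
\frac{6(r+2)m}{vA}\,\eta^2+O(\eta^4).
\end{equation*}

\textit{Entropy.} A cell with label $w$ has three neighbors of each other label, so its area increases by $9w\eta m$. Since $w$ averages $0$ and $w^2$ averages $2/3$, the entropy term decreases by $27\eta^2m^2/v^2+O(\eta^3)$.

As $I'$ increases to $I$, $m$ tends to $vB/3$. The perturbation is therefore an improvement, for suitable $I'$ and $\eta$, whenever $3AB>2(r+2)$. For $r\geq54$,
\begin{align*}
A&\geq3\int_0^{1/\sqrt3}t(1+t^2)^{r/2}dt=\frac{3\big((4/3)^{r/2+1}-1\big)}{r+2},\\
B&\geq\sqrt3\int_0^{1/\sqrt3}e^{-rt^2/2}dt\geq\sqrt{\frac3r}\int_0^2e^{-y^2/2}dy\geq\frac2{\sqrt r}.
\end{align*}
It thus suffices that $9\big((4/3)^{r/2+1}-1\big)>(r+2)^2\sqrt r$. At $r=54$, the left side exceeds $28000$ and the right side is below $24000$. For $r\geq54$, the logarithmic derivative of the left side exceeds $\frac12\log\frac43>0.14$, while that of the right side is below $5/(2r)<0.05$. \textbf{Q.E.D.}

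\medskip\noindent\textbf{Proof of Theorem \ref{differ}.}

\textit{Step 1: equal balls are uniformly far from tiling.} Let $d\geq2$, and let $B_k$ be the closed ball of radius $k$ around the origin. We claim that there is $c_d>0$ such that, for any locally finite family of closed unit balls, a fraction at least $c_d$ of $B_5$ is not covered exactly once.

Suppose instead that this fraction tends to zero along a sequence of families. Two centers in $B_4$ at distance at most one would produce a doubly covered ball of radius $1/2$ in $B_5$. So the centers in $B_4$ are eventually separated, and their number is bounded. Only these centers matter for $B_3$. Along a subsequence they converge, giving finitely many unit balls that cover almost every point of $B_3$ exactly once. Being closed, these balls cover all of $B_3$.

Take one of them that contains the origin. It lies in $B_2$. Each point of its boundary is a limit of points of $B_3$ outside it, and hence belongs to another ball of the family. But each other ball meets it in at most one point, and its boundary is infinite. This contradiction proves the claim. By scaling and by averaging over translates of $B_5$, for any periodic family of equal balls a fraction at least $c_d$ of space is not covered exactly once.

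\textit{Step 2: part (i).} Fix $\xi>0$, and let $s$ be large enough that $\theta=c_d-(1+\xi)^{-s}>0$. Take any quantizer of a torus, dilated so that $D=1$. By repeating it periodically, we may assume that $L$ exceeds the diameter of a ball of volume $1+\xi$.

Call a center \textit{close} to $x$ if $\rho(x,c)\leq1+\xi$. By Markov's inequality, $X$ has no close center with probability at most $(1+\xi)^{-s}$. By Step 1, it has at least two with probability at least $\theta$.

Color each center red with probability $1/2$, independently. Send $x$ to a close red center if there is one, and otherwise to any close center. If there is no close center, keep the original one. The new error is at most $(1+\xi)^s+1\leq2(1+\xi)^s$.

Each point goes to a red center with probability at least $1/2$, and with probability at least $3/4$ if it has two close centers. So, for some coloring, the share of volume in red cells exceeds the share of red centers by at least $\theta/4$. Now $\log N-H$ is the relative entropy of the cell probabilities with respect to the uniform distribution on the $N$ centers. Pinsker's inequality gives $\log N-H\geq2(\theta/4)^2$ for the new partition. Therefore
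\begin{equation*}
R_E(d,s)\leq\log\frac NV-\frac{\theta^2}8+\log(1+\xi)+\frac{\log2}{s}.
\end{equation*}
The infimum of $\log(N/V)$ over quantizers with $D=1$ is $R_F(d,s)$. Letting $s\to\infty$ and then $\xi\to0$, we obtain $\liminf_r\Delta(d,r)\geq c_d^2/8$.

\textit{Step 3: part (ii).} We use Theorem \ref{limit}, whose proof does not rely on Theorem \ref{differ}. Choose $s_1>s_0$ with $\bar R_F(s_1)\geq3$. On $[s_0,s_1]$, the gap converges uniformly to a positive continuous function. For $s\geq s_1$ and large $d$, monotonicity gives $R_F(d,s)\geq R_F(d,s_1)\geq2$, whereas $R_E(d,s)\leq\bar R_E(s)\leq1$. This proves (ii).

The constant $C$ is obtained by applying (ii) with $s_0=2$, and (i) to the finitely many remaining dimensions. \textbf{Q.E.D.}

\medskip\noindent\textbf{Proof of Lemma \ref{random}.}

Suppose first that $\nu$ has finitely many atoms. For each atom $\ell$, place $n_\ell=\lfloor Ve^\ell\nu(\{\ell\})\rfloor$ independent uniform centers of length $\ell$ on a large torus. This is a code. For a fixed point $x$,
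\begin{equation*}
\Pr(T(x)>t)=\prod_\ell\big(1-\omega_\ell(t)/V\big)^{n_\ell},
\end{equation*}
where $\omega_\ell(t)$ is the volume of the ball of the torus that has the same radius as a Euclidean ball of volume $\psi(t-\ell)$. As $V\to\infty$ with $d$ fixed, this probability tends to $e^{-\Lambda_\nu(t)}$.

A ball of the torus of radius $R$ either is the whole torus or contains a Euclidean ball of radius $R/\sqrt d$. So, for a fixed atom $\ell$, the probability above is at most $e^{-c\psi(t-\ell)}$, with $c>0$ independent of large $V$. Since $T$ is also bounded below, dominated convergence shows that the expected mean cost tends to $J(\nu)$. Lemma \ref{basic}(ii) gives the bound on $R_E$. If $\nu=\delta_\ell$, the mean cost is $\ell+D/s\geq\log(N/V)+(1+\log D)/s$, which gives the bound on $R_F$.

For general $\nu$, let $\nu'$ be its image under rounding up to a multiple of $a>0$. Then $\Lambda_{\nu'}(t+a)\geq\Lambda_\nu(t)$, so $J(\nu')\leq J(\nu)+a$. Let $\nu'_k$ be the restriction of $\nu'$ to its first $k$ atoms in some enumeration. Then $\Lambda_{\nu'_k}$ increases to $\Lambda_{\nu'}$, and $J(\nu'_k)$ decreases to $J(\nu')$ by monotone convergence. It remains to let $a\to0$. \textbf{Q.E.D.}

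\medskip
The proof of Lemma \ref{cover} uses two known inequalities. Below, $\gamma$ denotes the standard Gaussian measure of the relevant Euclidean space.

\begin{itemize}
\item \textit{Gaussian correlation for centered sets} (Nakamura and Tsuji, 2025). If $K$ and $K'$ are convex sets with $\int_Kx\,d\gamma=\int_{K'}x\,d\gamma=0$, then $\gamma(K\cap K')\geq\gamma(K)\gamma(K')$.

\item \textit{The geometric Brascamp--Lieb inequality} (Barthe, 1998), in Gaussian form. Let $B_i$ be linear maps from a Euclidean space to $\R^d$ with $B_iB_i^*=\mathrm{Id}$, and let $b_i>0$ satisfy $\sum_ib_iB_i^*B_i=\mathrm{Id}$. Then $\gamma\big(\bigcap_iB_i^{-1}K_i\big)\leq\prod_i\gamma(K_i)^{b_i}$ for all Borel sets $K_i$.
\end{itemize}

\begin{lemma}\label{gauss}
Let $n\geq2$ be an integer, let $0<p<1/n$, and put $\beta=n/\big((n-1)(1-np)\big)$. If $H_1,H_2,\dots$ are closed half-spaces of $\R^d$ with $\gamma(H_j)=p_j\leq p$, then
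\begin{equation*}
\gamma\Big(\R^d\setminus\bigcup_jH_j\Big)\geq\exp\Big(-\beta\sum_jp_j\Big).
\end{equation*}
\end{lemma}

\noindent\textbf{Proof.} By continuity of measure, we may assume that the family is finite. Let $K$ be the complement of its union. Consider the Euclidean space
\begin{equation*}
\mathcal{Z}=\Big\{(z_1,\dots,z_n)\in(\R^d)^n:\sum_iz_i=0\Big\}
\end{equation*}
and the maps $B_iz=\sqrt{n/(n-1)}\,z_i$. They satisfy $B_iB_i^*=\mathrm{Id}$ and $\sum_i\frac{n-1}nB_i^*B_i=\mathrm{Id}$. In particular, each $B_i$ maps the standard Gaussian measure of $\mathcal{Z}$ to that of $\R^d$.

The set $C_j=\{z\in\mathcal{Z}:B_iz\notin H_j\text{ for all }i\}$ is convex, and $\gamma(C_j)\geq1-np_j$. Every intersection of such sets is invariant under permutations of $z_1,\dots,z_n$. The only point of $\mathcal{Z}$ fixed by all permutations is the origin, so every such intersection is centered. Applying the Brascamp--Lieb inequality once and the correlation inequality repeatedly,
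\begin{equation*}
\gamma(K)^{n-1}\geq\gamma\Big(\bigcap_iB_i^{-1}K\Big)=\gamma\Big(\bigcap_jC_j\Big)\geq\prod_j(1-np_j).
\end{equation*}
We conclude using $\log(1-np_j)\geq-np_j/(1-np)$. \textbf{Q.E.D.}

\medskip\noindent\textbf{Proof of Lemma \ref{cover}.}

Choose $n$ and $p$ in Lemma \ref{gauss} so that $\beta\leq1+\varepsilon/4$. Then $e^{-\beta\Lambda}\geq e^{-\Lambda}-\varepsilon/4$ for all $\Lambda\geq0$. Let $t>0$ be the number exceeded by a standard normal variable with probability $p$. Choose $\lambda>0$ such that $\Theta e^{\lambda t-\lambda^2/2}\leq\varepsilon/4$, and set
\begin{equation*}
\sigma=\lambda/d,\qquad k=d-d^{3/4}.
\end{equation*}
A dilation changes neither the density nor the uncovered fraction. We may thus assume that the balls have centers $c_j$ and radii $R_j$ with $R_j^d\in[1/M,M]$. In particular, $R_j\to1$ uniformly as $d\to\infty$. All terms $o(1)$ below are uniform over such families.

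Let $X$ be uniform on a period cell, and let $g$ be an independent standard Gaussian vector. Then $X+\sigma g$ is uniform modulo the period. For $x\neq c_j$, define the half-space
\begin{equation*}
H_j(x)=\big\{g:\ |x-c_j|^2+2\sigma\langle x-c_j,g\rangle+\sigma^2k\leq R_j^2\big\},
\end{equation*}
and let $p_j(x)=\gamma(H_j(x))$. If $|g|^2\geq k$ and $g$ belongs to no $H_j(x)$, then $x+\sigma g$ is uncovered. By Chebyshev's inequality, $\Pr(|g|^2<k)=o(1)$.

\textit{The mean of $\sum_jp_j(X)$.} For fixed $g$, the condition $g\in H_j(x)$ reads $|x+\sigma g-c_j|^2\leq R_j^2+\sigma^2(|g|^2-k)$. The set of such $x$ has volume at most
\begin{equation*}
\kappa R_j^d\exp\big(\alpha_j(|g|^2-k)\big),\qquad\text{where }\alpha_j=\frac{\lambda^2}{2dR_j^2}.
\end{equation*}
The exponential has expectation
\begin{equation*}
(1-2\alpha_j)^{-d/2}e^{-\alpha_jk}=\exp\big(\alpha_j(d-k)+O(\alpha_j^2d)\big)=1+o(1).
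\end{equation*}
Hence $\int_{\R^d}p_j(x)\,dx\leq(1+o(1))\kappa R_j^d$. Summing over one period gives
\begin{equation}\label{mean}
\E\sum_jp_j(X)\leq(1+o(1))\Lambda .
\end{equation}

\textit{The largest $p_j(X)$.} Write $u=|x-c_j|$. We have $p_j(x)>p$ if and only if $u^2+\sigma^2k-R_j^2<2\sigma tu$, that is, $(u-\sigma t)^2<R_j^2-\sigma^2(k-t^2)$. This implies
\begin{equation*}
\frac u{R_j}<1+\frac{\sigma t}{R_j}-\frac{\sigma^2(k-t^2)}{2R_j^2}.
\end{equation*}
Raising to the power $d$, the set of such $x$ has volume at most $(1+o(1))e^{\lambda t-\lambda^2/2}\kappa R_j^d$. By the union bound,
\begin{equation}\label{max}
\Pr\big(p_j(X)>p\text{ for some }j\big)\leq\varepsilon/4+o(1).
\end{equation}

Outside the event in (\ref{max}), we apply Lemma \ref{gauss} conditionally on $X$. By Jensen's inequality and (\ref{mean}), the uncovered fraction is at least
\begin{equation*}
\E\exp\Big(-\beta\sum_jp_j(X)\Big)-\frac\varepsilon4-o(1)\ \geq\ e^{-\beta\Lambda}-\frac\varepsilon4-o(1)\ \geq\ e^{-\Lambda}-\frac\varepsilon2-o(1).
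\end{equation*}
\textbf{Q.E.D.}

\medskip\noindent\textbf{Proof of Lemma \ref{converse}.}

Let $S$ be independent of $W$, with $\Pr(S>t)=\exp\big(-(1-e^{-a})\psi(t)\big)$. Choose $K>0$ such that $\E(S-K)_++e^{-K}\leq a/2$, and put $\varepsilon=a/(8K)$. Then choose $M$ such that
\begin{equation*}
e^K\sup\big\{e^{-y}\psi(y):\ \psi(y)\notin[1/M,M]\big\}\leq\varepsilon .
\end{equation*}
These choices depend only on $s$ and $a$.

Take any code and any $t\leq K$. Up to a null set, $\{T\leq t\}$ is the union of a periodic family of balls with volumes $\psi(t-\ell_j)$ and density $\Lambda_\nu(t)\leq e^t$. By (\ref{Lambda}), the balls with volumes outside $[1/M,M]$ have total density at most $\varepsilon$. We apply Lemma \ref{cover}, with $\Theta=e^K$, to the other balls. For large $d$, uniformly in the code and in $t\leq K$,
\begin{equation*}
\Pr(T(X)\leq t)\leq\Pr(T_\nu\leq t)+2\varepsilon .
\end{equation*}
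We use this bound on $[-K,K]$, and the union bound $\Pr(T(X)\leq t)\leq e^t$ for $t<-K$. This gives
\begin{equation}\label{trunc}
\E T(X)\geq K-\int_{-\infty}^K\Pr(T(X)\leq t)\,dt\geq\E\min(T_\nu,K)-4K\varepsilon-e^{-K}.
\end{equation}

On the other hand, $\Lambda_{\nu^a}(t)=\Lambda_\nu(t-a)+(1-e^{-a})\psi(t)$. So $T_{\nu^a}$ has the law of $\min(T_\nu+a,S)$, which is at most $a+\min(T_\nu,K)+(S-K)_+$. Combining this with (\ref{trunc}),
\begin{equation*}
J(\nu^a)\leq\E T(X)+a+4K\varepsilon+e^{-K}+\E(S-K)_+\leq\E T(X)+2a .
\end{equation*}
\textbf{Q.E.D.}

\section*{References}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barthe, F. (1998). On a reverse form of the Brascamp--Lieb inequality. \textit{Inventiones Mathematicae} 134.

Bucklew, J. and G. Wise (1982). Multidimensional asymptotic quantization theory with $r$th power distortion measures. \textit{IEEE Transactions on Information Theory} 28.

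Chou, P., T. Lookabaugh and R. Gray (1989). Entropy-constrained vector quantization. \textit{IEEE Transactions on Acoustics, Speech, and Signal Processing} 37.

Coxeter, H. S. M., L. Few and C. A. Rogers (1959). Covering space with equal spheres. \textit{Mathematika} 6.

Fejes T\'oth, L. (1959). Sur la repr\'esentation d'une population infinie par un nombre fini d'\'el\'ements. \textit{Acta Mathematica Academiae Scientiarum Hungaricae} 10.

Gersho, A. (1979). Asymptotically optimal block quantization. \textit{IEEE Transactions on Information Theory} 25.

Gish, H. and J. Pierce (1968). Asymptotically efficient quantizing. \textit{IEEE Transactions on Information Theory} 14.

Graf, S. and H. Luschgy (2000). \textit{Foundations of Quantization for Probability Distributions}. Springer.

Gray, R., T. Linder and J. Li (2002). A Lagrangian formulation of Zador's entropy-constrained quantization theorem. \textit{IEEE Transactions on Information Theory} 48.

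Gray, R. and D. Neuhoff (1998). Quantization. \textit{IEEE Transactions on Information Theory} 44.

Khatri, C. G. (1967). On certain inequalities for normal distributions and their applications to simultaneous confidence bounds. \textit{Annals of Mathematical Statistics} 38.

Ling, C. W. and C. T. Li (2025). Rejection-sampled universal quantization for smaller quantization errors. \textit{IEEE Transactions on Information Theory}.

Nakamura, S. and H. Tsuji (2025). The Gaussian correlation inequality for centered convex sets and the case of equality. arXiv preprint.

Posner, E. and E. Rodemich (1969). Differential entropy and tiling. \textit{Journal of Statistical Physics} 1.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \textit{Acta Scientiarum Mathematicarum} 34.

Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \textit{Far East Journal of Theoretical Statistics} 48.

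Ruzmaikina, A. and M. Aizenman (2005). Characterization of invariant measures at the leading edge for competing particle systems. \textit{Annals of Probability} 33.

\v{S}id\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \textit{Journal of the American Statistical Association} 62.

Zador, P. (1966). Topics in the asymptotic quantization of continuous random variables. Bell Laboratories Technical Memorandum.

Zador, P. (1982). Asymptotic quantization error of continuous signals and the quantization dimension. \textit{IEEE Transactions on Information Theory} 28.
\par}

\end{document}
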